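# The Price of Anarchy in Network Formation when an Adversary Destroys Many Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kliemann's adversary model, $n$ players buy links at price $\alpha$, and an adversary then destroys one link at random. Each player pays for the expected number of players she can no longer reach. Tight bounds on the price of anarchy were known for two particular adversaries. We let the adversary destroy $k$ links and treat all adversaries at once.

Under unilateral link formation, the price of anarchy is $O(1+\sqrt{kn/\alpha})$ for every adversary (if $\alpha\ge k/n$). It is $O(k)$, for all $\alpha$, for every *monotone* adversary (if $n\ge 24k(k+1)$). Such an adversary weighs an attack by the resulting partition of the players, with finer partitions weighing at least as much. Both bounds are tight. For the adversary that separates the most pairs, we determine the order of the price of anarchy for every $\alpha$.

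Bilateral link formation gives no such guarantee. There, the same adversary has price of anarchy $\Theta(1+n/\alpha)$ (if $k\ge2$ and $\alpha>5k$). For the adversary that picks one link with probability proportional to the damage, the price of anarchy jumps from $O(1)$ to $\Theta(\sqrt n)$ at $\alpha=\Theta(\sqrt n)$.

## 1 Network Formation Games

There is a set $V$ of $n\ge3$ players, who are also the vertices of a simple graph. Player $v$ chooses a set $S_v\subseteq V\setminus\{v\}$ of players to whom she requests a link. Under *unilateral link formation* (ULF), one request suffices to build a link. Under *bilateral link formation* (BLF), both endpoints must request it. If the profile $S$ builds the graph $G$, then the cost of $v$ is
$$C_v(S)=\alpha|S_v|+I_v(G).$$
Here $\alpha>0$ is the *link cost*, and $I_v$ is defined in Section 2. The *social cost* is $\sum_vC_v(S)$, and OPT is its minimum.

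A profile is a *Nash equilibrium* (NE) if no player can lower her cost by changing her requests. This is our equilibrium concept for ULF. In a NE each link is paid for by exactly one endpoint, its *owner*.

For BLF we use two concepts. Both require, for every missing link, that if building it does not raise the cost of one endpoint, then it strictly raises the cost of the other. A *pairwise Nash equilibrium* (PNE) is a NE with this property. A profile is *pairwise stable* (PS) if it has this property and no player gains by withdrawing a single request. Every PNE is PS.

The *price of anarchy* is the largest social cost of an equilibrium, divided by OPT.

## 2 Adversary Model

Fix a *budget* $1\le k\le n-1$. An *attack* on a connected graph $G=(V,E)$ with $m$ links is a set of $k$ links. An *adversary* assigns to each connected graph a probability distribution on its attacks.

For $F\subseteq E$, the *relevance* $\operatorname{rel}(F,v)$ is the number of vertices that $v$ cannot reach in $G-F$. The *separation* $\operatorname{sep}(F)=\sum_v\operatorname{rel}(F,v)$ counts the separated ordered pairs. The *disconnection cost* of $v$ and the *total separation* are
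$$I_v(G)=\mathbb E[\operatorname{rel}(F,v)],\qquad D(G)=\sum_vI_v(G)=\mathbb E[\operatorname{sep}(F)].$$
If $G$ is disconnected, then $I_v(G)=\infty$. Hence equilibria and optima are connected, and $\mathrm{OPT}\ge(n-1)\alpha$. For $k=1$ this is the model of [12, 13].

Let $\pi(H)$ be the partition of $V$ into the components of a graph $H$. A *weight function* $\varphi$ maps the partitions of $V$ to positive reals, with $\varphi(\pi')\ge\varphi(\pi)$ whenever $\pi'$ refines $\pi$. It defines the adversary that chooses $F$ with probability proportional to $\varphi(\pi(G-F))$. An adversary is **monotone** if it has this form or is a pointwise limit of adversaries of this form. Examples are:

- The *simple-minded* adversary, which attacks uniformly at random ($\varphi=1$).
- The *smart* adversary, which chooses uniformly among the *critical* attacks, those of maximum separation ($\varphi=\lambda^{\operatorname{sep}}$, $\lambda\to\infty$).
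- The *proportional* adversary, which chooses $F$ with probability proportional to $\operatorname{sep}(F)$ ($\varphi=\varepsilon+\operatorname{sep}$, $\varepsilon\to0$).
- Adversaries that maximize the number of components, or minimize the largest one, or try to separate given pairs of players, with uniform tie-breaking or with logit noise.

We record two facts that hold for every adversary. Each separated pair has a member outside the component of $v$, so
$$\operatorname{sep}(F)\le 2n\operatorname{rel}(F,v).\tag{1}$$
Next, fix a spanning tree of an equilibrium graph. Any player may drop her links outside this tree, and then has disconnection cost below $n$. Summing over the players, every NE under ULF and every PNE under BLF satisfies
$$\text{social cost}\le 2n\alpha+n^2.\tag{2}$$

## 3 Previous and Related Work

Pairwise stability is due to Jackson and Wolinsky [11]. The price of anarchy of network formation was first studied by Fabrikant et al. [6] for ULF, and by Corbo and Parkes [4] for BLF.

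The closest work is that of Kliemann, all of it for $k=1$. For ULF, he proved $O(1)$ bounds for the simple-minded and the smart adversary, by two separate arguments. For other adversaries he gave the bound $O(1+n/\alpha)$, assuming that equilibria have $O(n)$ links [12]. For BLF, he proved $O(1)$ for the simple-minded adversary if $\alpha>\frac12$, and $\Theta(1+n/\alpha)$ for the smart one if $\alpha>2$ [13]. These papers ask for tight bounds for a general adversary, for the proportional adversary, and for adversaries that destroy several links. Their main tool, the tree of bridges, does not describe attacks on several links. Swap equilibria under a single deletion are studied in [14].

Related models have independent link failures [2], a single failure combined with distances [3], or attacks on vertices [8]. For the last of these, Doubez, Lenzner and Wunderlich [5] prove near-optimal welfare against a large class of attackers. Deletion of several links is considered by Hoyer and De Jaegher [9] for a central designer, and by Hoyer and Haller [10], who ask how the threat changes equilibrium networks. We know of no published bound on the price of anarchy in the adversary model for $k\ge2$.

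We use four standard devices: proportional choice rules [15], deviations along a spanning tree as in [1], splitting a tour into pieces [7], and successive spanning forests [16].

**Our Contribution.** We address the three questions above.

- Under ULF, the price of anarchy is $O(1+\sqrt{kn/\alpha})$ for every adversary, and this is tight (Theorem 1).
- Our main result is an $O(k)$ bound under ULF for every monotone adversary (Theorem 2). It contains both $O(1)$ bounds of [12], up to the constants.
- For the smart adversary, we determine the order of the price of anarchy under ULF for all $\alpha$. It reaches $\Theta(k)$, and for $\alpha=1$ *every* equilibrium is a factor $\Theta(\sqrt k)$ from the optimum. Under BLF the rough bound (2) is attained (Theorem 3).
- For the proportional adversary under BLF, with $k=1$, there is a threshold at $\alpha=\Theta(\sqrt n)$ (Theorem 4).

The obstacle in the main result is that a new link redirects the adversary, and so may hurt its buyer. We bound this effect attack by attack (Lemma 7). Summed over all possible new links, it is outweighed by the benefit (Lemma 8), provided that no player is too exposed. A deviation with $O(k)$ links guarantees this proviso (Lemma 4).

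**Open Problems.** We do not know whether the $O(k)$ bound persists for $k$ much larger than $\sqrt n$. We also do not know whether every monotone adversary admits a NE. Our bounds apply to all equilibria that exist.

**Technical Note.** Constants in $O$, $\Omega$ and $\Theta$ are absolute. They do not depend on $n$, $k$, $\alpha$ or the adversary. We write $x^+=\max\{x,0\}$.

## 4 Optima and Equilibria

In this section the adversary is smart and $n\ge24k(k+1)$.

**Proposition 1.**

(i) Every connected graph satisfies $m\ge kn/4$ or $D\ge kn^2/(16m)$.

(ii) Under ULF, $\mathrm{OPT}=\Theta\big(n\alpha+n\min\{k\alpha,\sqrt{k\alpha}\}\big)$.

*Proof.* (i) Let $m<kn/4$. At least $n/2$ vertices have degree at most $4m/n$. An attack can isolate $\lfloor kn/(4m)\rfloor\ge kn/(8m)$ of them, and each isolated vertex has relevance $n-1\ge n/2$.

(ii) The lower bound follows from $m\ge n-1$, from (i), and from $m\alpha+kn^2/(16m)\ge n\sqrt{k\alpha}/2$.

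For the upper bound, take $K_{t,n-t}$ with $1\le t\le k+1$. After any attack, the $t$ vertices of the small side are still connected, and at most $\lfloor k/t\rfloor$ other vertices are cut off. So the social cost is at most $tn\alpha+2n\lfloor k/t\rfloor$. Choose $t=k+1$ if $\alpha\le1/k$, and $t=\lceil\sqrt{k/\alpha}\,\rceil$ otherwise. ∎

**Proposition 2.** If $\alpha\le(n-1)/k$, then $K_{k+1,n-k-1}$ is a NE when the large side owns all links. If $\alpha\ge n-1$, then a star is a NE when its center owns all links.

*Proof.* In the bipartite graph all disconnection costs are zero, so only a deviation to fewer links could help. Suppose a player $v$ of the large side deviates to $j$ links, where $1\le j\le k$. The graph without $v$ is $(k+1)$-edge-connected, so every critical attack isolates $v$. Her cost becomes $j\alpha+n-1\ge(k+1)\alpha$.

In the star, no link can be dropped, and an extra link saves at most $n-1$. ∎

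For $k\ge2$, the *double star* consists of two stars with vertex sets $A,B$ and centers $a,b$, together with the link $ab$. The sizes satisfy $|B|-|A|\in\{k,k+1\}$. Under ULF, the centers own the links to their leaves, and $b$ owns $ab$.

**Proposition 3.** Let $k\ge2$. The double star $G$ has $D(G)=\Omega(n^2)$. It is a PNE under BLF if $\alpha>5k$, and a NE under ULF if $\alpha\ge(n-1)/k$.

*Proof.* Let $G'$ be any connected graph that contains the two stars and has at most $k$ links between $A$ and $B$. An attack detaches at most $k$ leaves from their centers. So an attack that leaves $a$ and $b$ connected has separation at most $2kn$. Deleting all links between $A$ and $B$ gives separation at least $2|A||B|>2kn$.

Thus every critical attack separates $a$ from $b$. The components of $a$ and $b$ each have at least $|A|-k$ vertices, and every player misses one of them. Therefore
$$I_v(G')\ge n/2-2k\quad\text{for all }v.\tag{3}$$

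Now let $G'$ be $G$, or $G-ab+bx$ for a leaf $x\in A$. This is a tree, so a critical attack leaves the components of $a$ and $b$ and $k-1$ single vertices. The component of $a$ lies within $A$, and $|A|<(n-k+1)/2$. Hence the separation is largest exactly when this component is all of $A$.

So the critical attacks consist of the link between $A$ and $B$ together with $k-1$ leaf links of $B$. It follows that $I_b(G')=|A|+k-1$ for all these trees. Each leaf of $B$ is isolated with probability at most $2k/n$, so $I_v(G)\le n/2+3k$ for all $v$. By (3), no player gains more than $5k$ in disconnection cost while at most $k$ links join $A$ and $B$.

Under BLF no link can be dropped, and one new link gains at most $5k<\alpha$.

Under ULF a deviating player must keep her links to leaves. Suppose she makes $j\ge0$ more requests than before.

- If $j=0$, the graph changes only if $b$ replaces $ab$ by some $bx$. This leaves her cost unchanged.
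- If $1\le j\le k-1$, she gains at most $5k\le\alpha$.
- If $j\ge k$, she pays at least $k\alpha\ge n-1$ more, which is at least her whole disconnection cost. ∎

## 5 Arbitrary Adversaries

A player can protect herself against all attacks at once by linking to well-spread vertices.

**Lemma 4.** Let $T$ be a spanning tree, $v$ a player and $q\ge1$ an integer. There is a set $X\subseteq V\setminus\{v\}$ with $|X|=\lceil(n-1)/q\rceil$ and the following property. In every graph that contains $T$ and all links $vx$ with $x\in X$, each attack has $\operatorname{rel}(F,v)\le2kq$.

*Proof.* Run a depth-first search on $T$ from $v$, and list the other vertices in order of first visit. Cut the list into $\lceil(n-1)/q\rceil$ blocks of at most $q$ consecutive vertices. Let $X$ consist of the first vertices of the blocks.

To the block starting at $x$ we assign a walk. It begins with the link $vx$. It then follows the search from the first visit of $x$ to the first visit of the block's last vertex. This walk covers the block.

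Every link lies on at most two of the walks. Indeed, the search uses each link of $T$ twice, and different walks follow disjoint parts of the search. A link $vx$ with $x\in X$ begins just one walk. If it belongs to $T$, then its first use by the search is the step to $x$, which no walk follows.

So an attack meets at most $2k$ walks, and all other blocks remain reachable from $v$. ∎

**Theorem 1.** Consider ULF.

(i) If $\alpha\ge k/n$, then every adversary has price of anarchy $O(1+\sqrt{kn/\alpha})$.

(ii) If $2^{16}k/n\le\alpha\le n/(256k)$, then some adversary has price of anarchy $\Omega(\sqrt{kn/\alpha})$.

*Proof.* Let $q=\lceil\sqrt{n\alpha/k}\,\rceil\le2\sqrt{n\alpha/k}$.

(i) Fix a spanning tree $T$ of a NE, and let $v$ own $t_v$ of its links. She may drop her other links and buy those of Lemma 4. Hence
$$C_v\le(t_v+n/q+1)\alpha+2kq\le(t_v+1)\alpha+5\sqrt{kn\alpha}.$$
The social cost is therefore at most $2n\alpha+5n\sqrt{kn\alpha}$.

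(ii) The assumptions give $q\ge256$ and $kq\le n/8$. Put $h=\lfloor n/(2q)\rfloor$, so that $h\ge n/(4q)\ge2k$. Let $G_0$ be the tree in which a root $r$ is adjacent to the centers of $h$ stars with $q$ vertices each. The remaining vertices, at least $n/3$ of them, are leaves at $r$. Each link is owned by its endpoint nearer to $r$.

Let $G_1$ be a spanning tree plus $k$ further links, chosen so that two disjoint links of $G_0$ are absent. No single player can turn $G_0$ into $G_1$. The adversary acts as follows.

- On $G_0$, it cuts off $k$ random stars with probability $1/320$, and $k$ random leaves of $r$ otherwise.
- On $G_1$, it destroys the $k$ further links.
- On all other graphs it is smart.

Then $\mathrm{OPT}\le2n\alpha$ and $D(G_0)\ge kqn/320$, which gives the claimed ratio. It remains to show that $G_0$ is a NE. For every player $v$,
$$I_v(G_0)\le\tfrac1{320}(kq+nk/h)+k+3k\le kq/64+4k\le kq/32.$$

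Let $v$ deviate to a different connected graph, with $j$ more requests than before. Connectivity forces $j\ge0$. If $v=r$, she must reach every star and each of her leaves, so at most $j$ stars get more than one link. If $v\ne r$, she must keep her links, and the new ones touch at most $j+1$ stars. In both cases at least $h-j-1$ stars are still attached by a single link.

If $h-j-1\ge k$, then some attack has separation at least $2kq(n-kq)\ge kqn$. By (1), her disconnection cost is then at least $kq/2$. Otherwise $j\ge h/2$, and she pays at least $n\alpha/(8q)\ge kq/32$ more for links. Neither is an improvement. ∎

## 6 Monotone Adversaries

Fix a weight function $\varphi$ and a connected graph $G$. For any set $A$ of links write $w(A)=\varphi(\pi(G-A))$. Let $Z$ be the total weight of all attacks, and put $\theta=k/(m-k+1)$.

A set of $k-1$ links extends to $m-k+1$ attacks, and each attack arises in $k$ ways. Extending a set lowers neither its weight nor its relevance. Hence
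$$\sum_{|A|=k-1}w(A)\le\theta Z,\qquad\sum_{|A|=k-1}w(A)\operatorname{rel}(A,v)\le\theta Z\,I_v(G).\tag{4}$$

Lemmas 5 and 7 below are non-strict inequalities between continuous functions of the adversary's distributions. They pass to limits, so it suffices to prove them for a weight function.

### 6.1 Bounding Total Building Cost

**Lemma 5.** Suppose that $H=G-e$ contains $k+1$ link-disjoint paths between the endpoints of $e$. Then every monotone adversary satisfies, for all $v$,
$$I_v(H)\le\Big(1+\frac{k}{m-k}\Big)I_v(G).$$

*Proof.* An attack on $H$ produces the same partition in $G$ as in $H$. The other attacks on $G$ are the sets $A\cup\{e\}$ with $|A|=k-1$, and they produce $\pi(H-A)$. By (4) for $H$, their total weight is at most $\frac k{m-k}Z_H$, where $Z_H$ is the total weight of the attacks on $H$. Thus
$$I_v(G)\ge\frac{Z_H\,I_v(H)}{\big(1+\frac k{m-k}\big)Z_H}.$$
∎

**Proposition 6.** For a monotone adversary, every NE has $m\le(k+1)n+\sqrt{knD/\alpha}$.

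*Proof.* Remove $k+1$ maximal forests from $G$, one after another, and let $m'$ links remain. The endpoints of a remaining link are joined by a path in each forest, so Lemma 5 applies to it.

Its owner $v$ does not sell it, so $\alpha\le\frac k{m-k}I_v(G)$. The first forest has $n-1\ge k$ links, so $m-k\ge m'$ and $I_v(G)\ge\alpha m'/k$. There are at least $m'/n$ such owners. Hence $D\ge\alpha m'^2/(kn)$. ∎

### 6.2 Bounding Total Separation

Given an attack $F$, write $v\not\sim x$ if $v$ and $x$ lie in different components of $G-F$. Let $s_x$ be the size of the component of $x$.

**Lemma 7.** Let $v,x$ be non-adjacent in $G$, and put $I=I_v(G)$ and $I'=I_v(G+vx)$. Every monotone adversary satisfies
$$(I-I')^++\theta I\ \ge\ \mathbb E\Big[\mathbf 1_{v\not\sim x}\cdot\min\{s_x,\ \operatorname{rel}(F,v)-I\}\Big],$$
where the expectation is over the attack on $G$.

*Proof.* Let $c=\min\{I,I'\}$, and let $w'$ and $\operatorname{rel}'$ refer to $G+vx$. Since $c\le I'$, the sum of $w'(F)(\operatorname{rel}'(F,v)-c)$ over all attacks on $G+vx$ is nonnegative.

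An attack $A\cup\{vx\}$ leaves the graph $G-A$. By (4) and $c\ge0$, these attacks contribute at most $\theta ZI$ to the sum. The remaining attacks are exactly the attacks on $G$. Since $\sum_Fw(F)(\operatorname{rel}(F,v)-c)=Z(I-c)$, we obtain
$$Z(I-c)+\theta ZI\ \ge\ \sum_F\Big(w(F)\big(\operatorname{rel}(F,v)-c\big)-w'(F)\big(\operatorname{rel}'(F,v)-c\big)\Big),$$
with $F$ ranging over the attacks on $G$.

If $F$ does not separate $v$ from $x$, its term is zero. Otherwise the new link merges two components, so $0<w'(F)\le w(F)$ and $\operatorname{rel}'(F,v)=\operatorname{rel}(F,v)-s_x$. The term is then at least
$$w(F)\Big(\operatorname{rel}(F,v)-c-\big(\operatorname{rel}(F,v)-s_x-c\big)^+\Big)=w(F)\min\{s_x,\ \operatorname{rel}(F,v)-c\}.$$
Divide by $Z$, and use $c\le I$ and $I-c=(I-I')^+$. ∎

The minimum in Lemma 7 can be negative. This happens when the new link makes an attack less attractive that was comparatively harmless for $v$. The next lemma shows that the positive terms dominate, for each attack separately.

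**Lemma 8.** For every attack $F$ on a connected graph, the following sum over ordered pairs satisfies
$$\sum_{v\not\sim x}\min\Big\{s_x,\ \operatorname{rel}(F,v)-\frac n6\Big\}\ \ge\ \frac{n\operatorname{sep}(F)}{4(k+1)}.$$
If some component has more than $2n/3$ vertices, then the sum is at least $n\operatorname{sep}(F)/8$.

*Proof.* Let $n_1,\dots,n_p$ be the component sizes, so that $p\le k+1$. Let $L$ be the largest of them.

Suppose $L\le2n/3$. Then $\operatorname{rel}(F,v)\ge n/3$ for all $v$. So for $v\not\sim x$ we have $\operatorname{rel}(F,v)-n/6\ge\operatorname{rel}(F,v)/2\ge s_x/2$. The sum is therefore at least $\frac12\sum_in_i\cdot n_i(n-n_i)$.

The sequences $n_i$ and $n_i(n-n_i)$ are similarly ordered, because $n_i+n_j\le n$ for $i\ne j$. Chebyshev's sum inequality gives the lower bound
$$\frac12\cdot\frac np\sum_in_i(n-n_i)=\frac{n\operatorname{sep}(F)}{2p}.$$

Now suppose $L>2n/3$, and put $\ell=n-L$. A pair contributes at least $L-n/6$ if $x$ is in the largest component, and at least $-n/6$ if $v$ is. All other pairs contribute nonnegative amounts. So the sum is at least $L\ell(L-n/3)\ge L\ell n/3$.

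Also $\operatorname{sep}(F)\le2L\ell+\ell^2\le\frac52L\ell$. Hence the sum is at least $\frac2{15}n\operatorname{sep}(F)$, which gives both claims. ∎

**Proposition 9.** Let $n\ge24k(k+1)$ and $\alpha\le n/(432k)$. For a monotone adversary, every NE has $D\le8(k+1)n\alpha$. For the smart adversary, $D\le16n\alpha$.

*Proof.* Apply Lemma 4 with $q=\lfloor n/(24k)\rfloor\ge n/(36k)$. By buying at most $36k$ links, any player can bring her disconnection cost down to at most $n/12$. So in a NE,
$$I_v\le n/12+36k\alpha\le n/6\quad\text{for all }v.$$

No player gains more than $\alpha$ from one new link. By Lemma 7, each ordered non-adjacent pair $(v,x)$ therefore satisfies
$$\alpha+\theta I_v\ \ge\ \mathbb E\Big[\mathbf 1_{v\not\sim x}\cdot\min\{s_x,\ \operatorname{rel}(F,v)-n/6\}\Big].$$
We sum these inequalities. Since $\theta\le2k/n$, the left sides total at most $n^2\alpha+2kD$.

On the right we get the expectation of the sum in Lemma 8, except that adjacent pairs are missing. Adjacent vertices $v\not\sim x$ are joined by a link of $F$, and their two terms total at most $s_v+s_x\le n$. If such a pair exists, then $\operatorname{sep}(F)\ge n$. So the missing terms total at most $k\operatorname{sep}(F)$. We conclude that
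$$n^2\alpha\ \ge\ \Big(\frac n{4(k+1)}-3k\Big)D\ \ge\ \frac n{8(k+1)}\,D.$$

For the smart adversary, each critical attack has $\operatorname{sep}(F)=D\le n^2/6$. Since $\operatorname{sep}(F)\ge n(n-L)$, its largest component has $L\ge5n/6$ vertices. The second bound of Lemma 8 now gives $n^2\alpha\ge(n/8-3k)D\ge nD/16$. ∎

**Theorem 2.** Let $n\ge24k(k+1)$. Under ULF, for every monotone adversary with budget $k$ and every $\alpha>0$, the price of anarchy is $O(k)$.

*Proof.* Every NE has $D\le432kn\alpha$. This follows from Proposition 9 if $\alpha\le n/(432k)$, and from $D\le n^2$ otherwise. Proposition 6 then gives $m\le23kn$. The social cost is thus at most $455kn\alpha$, while $\mathrm{OPT}\ge(n-1)\alpha$. ∎

## 7 Smart Adversary

Part (i) of the next theorem shows that Theorem 2 is tight for every $k$: the price of anarchy is $\Theta(k)$ whenever $k\le\alpha\le n/k$.

**Theorem 3.** Let $n\ge24k(k+1)$, and let the adversary be smart.

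(i) Under ULF, a NE exists for every $\alpha>0$, and the price of anarchy is
$$\Theta\big(1+\min\{\sqrt{k\alpha},\ k,\ n/\alpha\}\big).$$

(ii) Under ULF with $1/k\le\alpha\le k$, every NE has social cost
$$\Omega\big(\min\{\sqrt{k\alpha},\sqrt{k/\alpha}\}\big)\cdot\mathrm{OPT}.$$

(iii) Under BLF with $k\ge2$ and $\alpha>5k$, the price of anarchy for PNE is $\Theta(1+n/\alpha)$. The lower bound also holds for PS.

*Proof.* (i) By the proof of Theorem 2 and by (2), every NE has social cost $O(n\min\{k\alpha,\alpha+n\})$. This order is attained by a NE:

- by the bipartite graph of Proposition 2, if $\alpha\le(n-1)/k$;
- by the double star, if $\alpha$ is larger and $k\ge2$;
- by the star, if $\alpha$ is larger and $k=1$.

By Proposition 1, OPT has order $nk\alpha$ for $\alpha\le1/k$, order $n\sqrt{k\alpha}$ for $1/k\le\alpha\le k$, and order $n\alpha$ for $\alpha\ge k$. Dividing gives the formula.

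(ii) If $\alpha>n/(432k)$, then $k/\alpha<18$ and the claim is trivial. Otherwise $D\le16n\alpha$ by Proposition 9. Proposition 1(i) then gives $m\alpha\ge n\min\{k\alpha/4,\ k/256\}$, while $\mathrm{OPT}=O(n\sqrt{k\alpha})$.

(iii) A star shows that $\mathrm{OPT}\le2n\alpha+2kn=O(n\alpha)$. Now use Proposition 3 and (2). ∎

For $\alpha=1$, an optimum has average degree $\Theta(\sqrt k)$ and lets the adversary isolate about $\sqrt k$ players. Selfish players are unwilling to be among these, and every equilibrium has average degree $\Theta(k)$.

## 8 Proportional Adversary

In this section $k=1$. Under ULF, the proportional adversary has price of anarchy $O(1)$ by Theorem 2. Under BLF the answer depends on $\alpha$.

**Theorem 4.** There are constants $c_0,C_0>0$ such that the following holds for the proportional adversary under BLF, for PNE as well as PS.

(i) If $1\le\alpha\le c_0\sqrt n$, the price of anarchy is $O(1)$.

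(ii) If $\alpha\ge C_0\sqrt n$, the price of anarchy is $\Theta(1+n/\alpha)$.

Only bridges have positive separation, and a bridge with $s$ vertices on one side has weight $s(n-s)$. A new link $uv$ removes the bridges between $u$ and $v$ from the adversary's choices. All other bridges keep their weights and relevances.

A link outside two successive maximal forests can be sold without changing any of these quantities. So a PS graph has $m\le2n$, which gives the upper bound in (ii).

*Proof of (i).* Let $G$ be PS. We may assume that it has a bridge. Contract its bridgeless components to obtain the *bridge tree*. Root this tree so that every bridge $e$ has $s_e\le n/2$ players on its far side. We call $s_e$ the *size* of $e$. Sizes strictly decrease along paths from the root.

A bridge of size $s$ is attacked with probability $p(s)=s(n-s)/Z$, where $Z$ is the total weight. On $(0,n/2]$, the function $p(s)$ increases and $p(s)/s$ decreases. Write $p_e=p(s_e)$, and $p(P)=\sum_{e\in P}p_e$ for a set $P$ of bridges.

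Let $\mu=\sum_ep_es_e$, and let $P_u$ be the path from the root to player $u$. Then
$$I_u=\mu+\sum_{e\in P_u}p_e(n-2s_e)\ge\mu,\qquad D\le2n\mu.$$
It suffices to prove $\mu=O(\alpha)$. Put
$$C=150,\qquad\kappa=\mu-C\alpha,\qquad\tau=40\alpha/n,$$
and suppose for a contradiction that $\kappa\ge324C\alpha$. Let $K$ be the set of bridges of size at least $\kappa$. It is a nonempty subtree containing the root.

*Step 1: links across the root.* Let $u,v$ be non-adjacent, with $P_u$ and $P_v$ disjoint. After adding $uv$, both have disconnection cost equal to the expected size of the attacked bridge, or zero if no bridge remains. By PS, this is at least $\mu-\alpha$. So some bridge of size at least $\mu-\alpha$ remains, and
$$\sum_{e\in P_u\cup P_v}p_e(s_e-\mu+\alpha)\le\alpha.\tag{5}$$

In particular, $K$ is not covered by one root path or by two disjoint ones. To make the endpoints non-adjacent here, choose $v$ beyond the last link of a path and not incident with that link. This is possible because $\kappa\ge2$.

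Hence in $K$ either the root has three children, or some other node has two. In both cases $\kappa\le n/3$.

*Step 2: forks.* A *fork* consists of two downward paths $Q,Q'$ in $K$ that leave the same node by different links, such that:

- each path has probability at least $\tau$;
- each path is a single link or has probability below $2\tau$;
- $p(Q)+p(Q')\le2/3$.

We show that no fork exists. Suppose one does. Let $R$ be the path from the root to the common node, and let $\sigma$ be the larger size of the two first links.

Links of $R$ have size at least $\sigma+\kappa$, so they satisfy $s_e-\mu+\alpha\ge\sigma/2$. If $R$ is nonempty, apply (5) to $R$ followed by the link of size $\sigma$. The term of this last link is at least $-(C-1)\alpha$. This gives $p(R)\sigma\le2C\alpha$.

Write $\beta=p(Q)$ and $\beta'=p(Q')$. If $Q'$ is a single link, then $\beta'\le p(\kappa)\sigma/\kappa\le\beta\sigma/\kappa$. Otherwise $\beta'<2\tau\le2\beta$. In both cases $\beta+\beta'\le3\beta\sigma/\kappa$.

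Let $u,v$ be players at the lower ends of $Q,Q'$. They are non-adjacent. Since $\sum_ep_e(\operatorname{rel}(e,u)-I_u+\alpha)=\alpha$, player $u$ gains more than $\alpha$ from the link $uv$ exactly when
$$\Gamma:=\sum_{e\in Q\cup Q'}p_e\big(\operatorname{rel}(e,u)-I_u+\alpha\big)>\alpha.$$
With $y=\sum_{e\in Q}p_e(n-2s_e)$, we have $I_u\le\kappa+C\alpha+n\,p(R)+y$. Hence
$$\begin{aligned}\Gamma&\ge(1-\beta-\beta')\,y+\sum_{e\in Q}p_e(s_e-\kappa)-(\beta+\beta')\big(C\alpha+n\,p(R)\big)\\&\ge\frac13\sum_{e\in Q}p_e(n-s_e-\kappa)-\frac{9C\alpha}\kappa\,\beta n\\&\ge\frac{\beta n}{18}-\frac{\beta n}{36}\ \ge\ \frac{\tau n}{36}\ >\ \alpha.\end{aligned}$$
The same holds for $v$, contradicting PS.

*Step 3: single links are unlikely.* By Step 1, $K$ has two sibling links and a third link that is at least as likely as either. The third link is their parent link, or the likeliest of three links at the root. If $p(\kappa)\ge\tau$, these siblings form a fork. So $p(\kappa)<\tau$, and bridges of size at most $2\kappa$ have probability below $2\tau$.

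*Step 4: root paths are unlikely.* We claim that every root path $P$ in $K$ satisfies
$$\sum_{e\in P}p_e(s_e-\mu)^+\le41\alpha\qquad\text{and}\qquad p(P)\le\tfrac13.$$

The links of size above $\mu$ form an initial part of $P$. If this part has at least two links, apply (5) to it. If it is a single link $e$, apply (5) with $u$ in the root component and $v$ beyond $e$ but not incident with it. We can choose $v$ so that $P_v$ contains at most one further link. The term of that link is at least $-p(\mu)\mu\ge-40\alpha$. This proves the first bound.

Consequently, the links of $P$ of size at least $\mu+200\alpha$ have total probability at most $41/200$. The other links have distinct integer sizes in $[\kappa,\mu+200\alpha)$. So there are at most $351\alpha$ of them, each of probability below $80\alpha/n$. For small enough $c_0$ they total at most $1/10$, which proves the second bound.

*Step 5: conclusion.* Let $P^*$ be a root path in $K$ of maximum probability. We claim that for each player $u$, the links of $(P_u\cap K)\setminus P^*$ have total probability below $\tau$.

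Otherwise, by maximality, the part of $P^*$ below the branching node also has probability at least $\tau$. Take the shortest initial parts of probability at least $\tau$ on both sides. Probabilities decrease downward, so each part is a single link or has probability below $2\tau$. By Step 4 they form a fork, which is impossible.

Summing over $u$ gives $\sum_{e\in K\setminus P^*}p_es_e\le n\tau=40\alpha$. Therefore
$$150\alpha=\sum_ep_e(s_e-\kappa)\le\sum_{e\in P^*}p_e(s_e-\kappa)+40\alpha\le41\alpha+\frac{150\alpha}3+40\alpha=131\alpha,$$
a contradiction. ∎

*Proof of the lower bound in (ii).* We may assume that $n$ is large. Otherwise, by the choice of $C_0$, we have $\alpha\ge n$, and a star is a PNE.

Let $s=\lfloor n/25\rfloor$, $d=\lfloor n/5\rfloor$ and $\ell=\lceil\sqrt n\,\rceil$. Build a tree with root $r$ as follows.

- A path of $\ell$ links, the *spine*, leads from $r$ to the center of a star with $s$ vertices.
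- Four *decoy* links lead from $r$ to the centers of stars with $d$ vertices each.
- The remaining vertices are leaves at $r$.

Each spine link has between $s$ and $s+\ell$ vertices on its far side. The spine has total weight $W=\Theta(\ell n^2)$, and all other links have total weight $N\le2n^2$. Thus $D=\Omega(n^2)$, while a cycle shows that $\mathrm{OPT}\le2n\alpha$.

No link of a tree can be sold. So it remains to show that one endpoint of each missing link $uv$ gains only $O(\sqrt n)$ from it.

Let $U$ be the set of spine links between $r$ and $u$, and name the endpoints so that $U$ also lies between $r$ and $v$. Let $U$ have weight $\lambda W$. Before the link is added,
$$I_u\le\lambda(n-s)+(1-\lambda)(s+\ell)+nN/W\le s+\lambda(n-2s)+O(\sqrt n).$$

Afterwards, all links of $U$ and at least two decoy links are still bridges. Consider the weighted sum of $\operatorname{rel}(e,u)-s$ over the remaining bridges.

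- The links of $U$ contribute at least $\lambda W(n-2s-\ell)$.
- The other spine links contribute nonnegative amounts.
- The decoy links contribute at least $2d(n-d)(d-s)>0.05\,n^3$.
- The leaf links contribute at least $-n^2s\ge-0.04\,n^3$.

The remaining weight is at most $W+N$. So the new disconnection cost of $u$ is at least
$$s+\frac{\lambda W(n-2s-\ell)}{W+N}\ \ge\ s+\lambda(n-2s)-O(\sqrt n).$$
For $C_0$ large enough, the link strictly raises the cost of $u$. Hence the tree is a PNE. ∎

## References

1. S. Albers, S. Eilts, E. Even-Dar, Y. Mansour, L. Roditty. On Nash equilibria for a network creation game. SODA 2006.
2. V. Bala, S. Goyal. A strategic analysis of network reliability. *Review of Economic Design* 5, 2000.
3. A. Chauhan, P. Lenzner, A. Melnichenko, M. Münn. On selfish creation of robust networks. SAGT 2016. arXiv:1607.02071.
4. J. Corbo, D. Parkes. The price of selfish behavior in bilateral network formation. PODC 2005.
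5. N. Doubez, P. Lenzner, M. Wunderlich. Optimal welfare in noncooperative network formation under attack. AAAI 2026. arXiv:2511.10845.
6. A. Fabrikant, A. Luthra, E. Maneva, C. H. Papadimitriou, S. Shenker. On a network creation game. PODC 2003.
7. G. N. Frederickson, M. S. Hecht, C. E. Kim. Approximation algorithms for some routing problems. *SIAM Journal on Computing* 7, 1978.
8. S. Goyal, S. Jabbari, M. Kearns, S. Khanna, J. Morgenstern. Strategic network formation with attack and immunization. WINE 2016.
9. B. Hoyer, K. De Jaegher. Strategic network disruption and defence. *Journal of Public Economic Theory* 18, 2016.
10. B. Hoyer, H. Haller. The common enemy effect under strategic network formation and disruption. *Journal of Economic Behavior & Organization* 162, 2019.
11. M. O. Jackson, A. Wolinsky. A strategic model of social and economic networks. *Journal of Economic Theory* 71, 1996.
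12. L. Kliemann. The price of anarchy for network formation in an adversary model. *Games* 2, 2011. Extended version: arXiv:1202.5025.
13. L. Kliemann. The price of anarchy in bilateral network formation in an adversary model. SAGT 2013. arXiv:1308.1832.
14. L. Kliemann, E. Shirazi Sheykhdarabadi, A. Srivastav. Swap equilibria under link and vertex destruction. *Games* 8, 2017. arXiv:1611.05656.
15. R. D. Luce. *Individual Choice Behavior*. Wiley, 1959.
16. H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7, 1992.
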